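\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[unicode]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\wt}{\widetilde}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Exceptional zeros of $\GL_3\times\GL_3\times\GL_2\times\GL_2$ $L$-functions}
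\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pi,\pi'$ be cuspidal automorphic representations of $\GL_3$ over a number field, and let $\rho,\rho'$ be cuspidal automorphic representations of $\GL_1$ or $\GL_2$. Outside of two degenerate configurations, we prove that $L(s,\pi\times\pi'\times\rho\times\rho')$, whose degree is as large as $36$, has a standard zero-free region with no Landau--Siegel zero. We deduce that the $\GL_3\times\GL_3\times\GL_3$ triple product $L(s,\pi\times\pi'\times\Sym^2(\rho))$ has no zero and no unexpected pole in such a region. No self-duality, temperedness, or local condition is imposed on $\pi$ or $\pi'$. The results of Thorner and of Thorner and Zhao with two $\GL_3$ factors have degree at most $18$ and require symmetric squares.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

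Fix a number field $F$, and write $\fF_n$ for the set of unitary cuspidal automorphic representations of $\GL_n(\A_F)$. For $\tau\in\fF_n$, we denote by $\wt\tau$, $\omega_\tau$, and $C(\tau)$ the contragredient, the central character, and the analytic conductor. We write $\tau\sim\tau'$ if $\tau'$ is a twist of $\tau$ by a character, and we call $\eta\in\fF_1$ \emph{real} if $\eta^2=1$. One expects that every pair $(\tau,\tau')\in\fF_n\times\fF_{n'}$ satisfies
\begin{equation}\label{eqn:ZFR}
L(\sigma,\tau\times\tau')\neq0,\qquad \sigma\geq 1-c/\log(C(\tau)C(\tau')),
\end{equation}
with an effective constant $c=c(n,n')>0$. An $L$-function with this property is said to have \emph{no exceptional zero}. Applied to all of the twists $\tau\otimes|\cdot|^{it}$, the statement \eqref{eqn:ZFR} is a zero-free region of de la Vall\'ee Poussin type, or a \emph{standard} zero-free region.

Hoffstein and Ramakrishnan \cite{HR} showed that functoriality would reduce \eqref{eqn:ZFR} to the case of real characters. That case was recently settled over $\mathbb{Q}$ by OpenAI \cite{OpenAI}. Over $F$, with a constant depending on $F$, it was settled by Banks and by Frei and Kai (see \cite{Banks2}). For general pairs, only narrower regions are available \cite{Brumley,HT,Thorner2}.

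For $\rho\in\fF_2$, put $\Ad(\rho)=\Sym^2(\rho)\otimes\overline\omega_\rho$ and $A^4(\rho)=\Sym^4(\rho)\otimes\overline\omega_\rho^2$. These are automorphic \cite{GJ,Kim}. We call $\rho$ \emph{non-solvable} if $A^4(\rho)$ is cuspidal. If $\pi\in\fF_2\cup\fF_3$, then the tensor product $\pi\boxtimes\rho$ is automorphic \cite{KS,Ramakrishnan}. The results closest to ours are as follows.

\begin{proposition}\label{prop:list}
Let $\pi\in\fF_3$, $\rho,\rho',\rho''\in\fF_2$, and $\chi\in\fF_1$. In (iii), (iv), and (vi), assume that $\rho,\rho',\rho''$ are non-dihedral and pairwise twist-inequivalent. There is no exceptional zero for
\begin{enumerate}[(i)]
\item \cite{Banks1,HR} $L(s,\rho)$, $L(s,\pi)$, and $L(s,\chi)$ with $\chi$ not real;
\item \cite{RW1} $L(s,\rho\times\rho')$, apart from zeros of factors $L(s,\eta)$ with $\eta$ real;
\item \cite{Luo,TZ} $L(s,\pi\times\rho)$ and $L(s,\pi\times\Ad(\rho))$, if $\pi\not\sim\Ad(\rho)$;
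\item \cite{TZ} $L(s,\pi\times\rho\times\rho')$, if $\pi\not\sim\Ad(\rho)$ and $\pi\not\sim\Ad(\rho')$;
\item \cite{Thorner1} $L(s,\Ad(\rho)\times(\Ad(\rho')\otimes\chi))$, if it has no factor $L(s,\eta)$ with $\eta$ real;
\item \cite{TZ} $L(s,\Ad(\rho)\times\Ad(\rho')\times\rho'')$.
\end{enumerate}
\end{proposition}

We extend Thorner's theorem, which is part (v), by allowing general $\GL_3$ factors and replacing the twist by $\chi$ with as many as two $\GL_2$ twists. For $\pi,\pi'\in\fF_3$ and $\rho,\rho'\in\fF_1\cup\fF_2$, define
\[
L(s,\pi\times\pi'\times\rho\times\rho')=L(s,(\pi\boxtimes\rho)\times(\pi'\boxtimes\rho')).
\]
Let $\Ad(\pi)$ be the adjoint lift of $\pi$ to $\GL_8$ (see Section \ref{sec:adjoint}). We exclude two degenerate configurations.
\begin{enumerate}
\item[(H1)] If $\nu\in\{\rho,\rho'\}$ is a non-solvable element of $\fF_2$, then $\pi\not\sim\Ad(\nu)$ and $\pi'\not\sim\Ad(\nu)$.
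\item[(H2)] If $\rho,\rho'$ are non-solvable elements of $\fF_2$ and $\rho\not\sim\rho'$, then $\Ad(\pi)\neq\Ad(\pi')$.
\end{enumerate}

\begin{theorem}\label{thm:main}
Let $\pi,\pi'\in\fF_3$ and $\rho,\rho'\in\fF_1\cup\fF_2$ satisfy \textup{(H1)} and \textup{(H2)}, and put $Q=C(\pi)C(\pi')C(\rho)C(\rho')$. There is an effective constant $c_1>0$, depending at most on $F$, such that
\[
L(\sigma,\pi\times\pi'\times\rho\times\rho')\neq0,\qquad\sigma\geq1-c_1/\log Q.
\]
If no twist of this $L$-function by a real character has a pole at $s=1$, then $c_1$ is absolute.
\end{theorem}

The triple product
\begin{equation}\label{eqn:triple}
L(s,\pi\times\pi'\times\Sym^2(\rho))=\frac{L(s,\pi\times\pi'\times\rho\times\rho)}{L(s,\pi\times(\pi'\otimes\omega_\rho))}
\end{equation}
has degree $27$. The quotient gives its meromorphic continuation but does not exclude poles in the critical strip.

\begin{theorem}\label{thm:triple}
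Let $\rho\in\fF_2$, and let $\pi,\pi'\in\fF_3$ not be twists of $\Sym^2(\rho)$. There is an effective constant $c_2=c_2(F)>0$ such that in the region
\[
\sigma\geq1-c_2/\log\big(C(\pi)C(\pi')C(\rho)(|t|+3)^{[F:\mathbb{Q}]}\big),
\]
the function $L(\sigma+it,\pi\times\pi'\times\Sym^2(\rho))$ has no zero, and it has no pole with $\sigma\neq1$.
\end{theorem}

\begin{remarks}
\begin{enumerate}
\item Taking $\pi,\pi'$ to be symmetric squares and $\rho,\rho'$ to be characters recovers the non-dihedral case of Proposition \ref{prop:list}(v), with its absolute constant. The case of degree $9$ is the first step of our argument. The cases of degree $18$, $27$, and $36$ are built on it.
\item Theorem \ref{thm:triple} applies to $L(s,\Sym^2(\rho_1)\times\Sym^2(\rho_2)\times\Sym^2(\rho_3))$ for any three non-dihedral, pairwise twist-inequivalent $\rho_j\in\fF_2$. These may correspond to Maass forms.
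\item We have not been able to remove (H1) or (H2). If $\pi=\pi'=\Ad(\rho)$ and $\rho'=1$, then the $L$-function is divisible by a symmetric cube $L$-function, for which \eqref{eqn:ZFR} is open as far as we know. If $\pi'=\wt\pi$, then it is divisible by $L(s,\Ad(\pi)\times(\rho\boxtimes\rho'))$, which our argument does not treat in general.
\item The dependence on $F$ comes only from real characters. It would disappear if one used the zero-free half-planes for Hecke $L$-functions announced by Cureton and Thorner and by Liu (see \cite[\S1.1]{Banks2}). We do not use those results.
\item The adjoint lift rests on the stabilization of the twisted trace formula \cite{MW}, and hence on the weighted fundamental lemmas, whose remaining cases are proved in the recent preprint \cite{HD}.
\end{enumerate}
\end{remarks}

\section{Analytic properties of $L$-functions}\label{sec:properties}

Implied constants are absolute and effective, and all representations have degree at most $8$. Let $D_F$ be the absolute discriminant of $F$ and $q_v$ the norm of a finite place $v$. If $\tau$ has conductor of norm $N_\tau$ and archimedean parameters $\mu_{j}(v)$, then
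\[
C(\tau)=D_F^nN_\tau\prod_{v\mid\infty}\prod_{j=1}^n(|\mu_j(v)|+3)^{[F_v:\mathbb{R}]}.
\]
Thus $[F:\mathbb{Q}]\leq\log C(\tau)$. If $\tau_v$ is unramified, then $c_v(\tau)$ is its Satake parameter and $a_\tau(v^\ell)=\tr c_v(\tau)^\ell$. We identify a character $\chi$ with the function $a_\chi$. A superscript $S$ on an $L$-function removes the Euler factors at the places of $S$.

\subsection{Rankin--Selberg $L$-functions}

We use the following standard facts \cite{JPSS,Shahidi1}; see \cite[\S2]{Thorner1} for further references. The function $L(s,\tau\times\wt\tau')$ has finite order, satisfies a functional equation, and does not vanish for $\re s\geq1$. It is entire unless $\tau'=\tau\otimes|\cdot|^{it}$, in which case its only pole with $\re s>0$ is a simple pole at $1+it$. Its Euler factors have no poles with $\re s>63/65$, and
\[
\log C(\tau\times\tau')\ll\log(C(\tau)C(\tau')).
\]
If $\tau'=\tau\otimes\chi$, then each $\chi_v$ is a summand of the parameter of $\tau'_v\times\wt\tau_v$, so $\log C(\chi)$ satisfies the same bound.

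\subsection{Functorial lifts}\label{subsec:lifts}

The isobaric representations below have unitary cuspidal constituents.
\begin{enumerate}
\item[(L1)] \cite{GJ,Kim,KS,KS2} Let $\rho\in\fF_2$. Then $\Ad(\rho)$ is cuspidal exactly when $\rho$ is non-dihedral. In that case, the constituents of $\Sym^3(\rho)$ have even degree, and those of $A^4(\rho)$ have degrees $(5)$, $(3,2)$, or $(3,1,1)$. The representation $\rho$ is non-solvable exactly when it is not dihedral, tetrahedral, or octahedral. These three types are detected by a nontrivial self-twist of $\rho$, $\Ad(\rho)$, or $\Sym^3(\rho)$, respectively.
\item[(L2)] \cite{RW2} If $\pi\in\fF_3$ and $\rho\in\fF_2$ is non-dihedral, then $\pi\boxtimes\rho$ is cuspidal unless $\pi\sim\Ad(\rho)$.
\item[(L3)] \cite{Ramakrishnan2} If $\pi\in\fF_3$ and $\pi\sim\wt\pi$, then $\pi\sim\Ad(\nu)$ for some $\nu\in\fF_2$. If $\pi=\wt\pi$, then one can take $\pi=\Ad(\nu)\otimes\omega_\pi$.
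\item[(L4)] \cite{Kim} If $\tau\in\fF_4$, then $\wedge^2\tau$ is automorphic on $\GL_6$.
\end{enumerate}

A \emph{tower} $K/F$ is a succession of cyclic extensions of prime degree, and $\tau_K$ is the base change of $\tau$ \cite{AC}. In a single step of degree $p$, a cuspidal $\tau$ stays cuspidal unless it is fixed by the associated character, in which case it splits into $p$ conjugate constituents. In a tower of bounded degree, $\log C(\tau_K)\ll\log(C(\tau)D_K)$.

\begin{lemma}\label{lem:BC}
Let $K/F$ be a tower.
\begin{enumerate}[(i)]
\item For isobaric $\Pi,\Pi'$, a zero of $L(s,\Pi\times\Pi')$ with $0<\re s<1$ is a zero of $L(s,\Pi_K\times\Pi'_K)$.
\item If $\rho$ is non-solvable, then so is $\rho_K$. If also $\pi\in\fF_3$ and $\pi_K\sim\Ad(\rho_K)$, then $\pi\sim\Ad(\rho)$.
\item Any other $\rho\in\fF_2$ becomes a sum of characters in a tower with $[K:F]\ll1$ and $\log D_K\ll\log C(\rho)$.
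\end{enumerate}
\end{lemma}

\begin{proof}
For (i) and (ii), we may assume that $K/F$ has a single step. Then $L(s,\Pi_K\times\Pi_K')$ is a product of twists of $L(s,\Pi\times\Pi')$, which gives (i). In (ii), both $\rho_K$ and $\Ad(\rho_K)$ are cuspidal. If $A^4(\rho_K)$ were not, it would be a sum of five characters, contrary to (L1). If $\pi_K=\Ad(\rho_K)\otimes\chi$, then $\chi$ is Galois invariant because $\Ad(\rho_K)$ has no nontrivial self-twist. Hence $\chi$ descends to $F$, and $\pi\sim\Ad(\rho)$. For (iii), pass successively to the fields defined by the self-twists in (L1).
\end{proof}

\subsection{Symmetric and exterior squares}

Let $\tau\in\fF_n$ and $\chi\in\fF_1$. Let $S$ be a finite set of finite places containing those that divide $2$ or the different of $F$ and those where $\tau$ or $\chi$ ramifies. Then
\begin{equation}\label{eqn:squares}
L^S(s,\tau\times(\tau\otimes\chi))=L^S(s,\tau;\Sym^2\otimes\chi)L^S(s,\tau;\wedge^2\otimes\chi).
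\end{equation}

\begin{theorem}[\cite{Belt,Shahidi3,Takeda}]\label{thm:squares}
Each factor on the right of \eqref{eqn:squares} is holomorphic on $\mathbb{C}$ apart from at most one simple pole on each of the lines $\re s=0$ and $\re s=1$. Neither factor vanishes on $\re s=1$. The exterior square is entire if $n$ is odd.
\end{theorem}

Consequently, in $\re s>0$, each zero or pole of $L^S(s,\tau;\wedge^2\otimes\chi)$ is a zero or pole of \eqref{eqn:squares}, of at least the same order. The exterior square has finite order \cite{GL}. It satisfies a functional equation \cite{Shahidi2} whose local factors are those given by the local Langlands correspondence \cite{She}. Its conductor is therefore at most that of $\tau\times(\tau\otimes\chi)$.

\subsection{Zeros near $s=1$}

\begin{lemma}\label{lem:logder}
Let $\cL\geq100$. Let $\Lambda(s)$ be $L^S(s,\tau\times\tau')$ or $L^S(s,\tau;\wedge^2\otimes\chi)$, with $S$ as above and $\tau'$ unramified outside $S$. Suppose that
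\[
\log(C(\tau)C(\tau')C(\chi))+\sum_{v\in S}\log q_v\ll\cL.
\]
Put $m(z)=-\operatorname{ord}_{s=z}\Lambda(s)$. Then $\Lambda$ has $O(1)$ zeros with $|z-1|\leq1/\cL$, and for $0<\delta\leq1/\cL$,
\[
-\re\frac{\Lambda'}{\Lambda}(1+\delta)=\sum_{|z-1|\leq1/\cL}m(z)\re\frac1{1+\delta-z}+O(\cL).
\]
\end{lemma}

\begin{proof}
Clear the poles of $\Lambda$. By the functional equation and the Phragm\'en--Lindel\"of principle, the resulting function is at most $e^{O(\cL)}$ on $|s-3|\leq10$. By the Euler product, it is at least $e^{-O(\cL)}$ in absolute value at $s=3$. Landau's lemma gives
\begin{equation}\label{eqn:landau}
-\frac{\Lambda'}{\Lambda}(s)=\sum_{|z-3|\leq5}\frac{m(z)}{s-z}+O(\cL),\qquad1<s\leq3.
\end{equation}
All zeros satisfy $\re z<1$. Put $s_0=1+1/\cL$. When $\Lambda=L^S(s,\tau\times\wt\tau)$, the left side of \eqref{eqn:landau} has nonnegative Dirichlet coefficients, so it is $O(\cL)$ at $s_0$. By Cauchy--Schwarz, the same bound holds for every $L^S(s,\tau\times\tau')$. Hence
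\[
\sum_{|z-3|\leq5}|m(z)|\re\frac1{s_0-z}\ll\cL.
\]
By \eqref{eqn:squares} and Theorem \ref{thm:squares}, this also holds for the exterior square. The first assertion follows. If $|z-1|>1/\cL$, then $|s_0-z|\leq2|1+\delta-z|$, so $\re(1+\delta-z)^{-1}\leq4\re(s_0-z)^{-1}$. These $z$ therefore contribute $O(\cL)$ to the real part of \eqref{eqn:landau} at $1+\delta$.
\end{proof}

\section{The adjoint lift from $\GL_3$}\label{sec:adjoint}

Let $\pi\in\fF_3$. At unramified places, the eigenvalues $\alpha$ of $c_v(\pi)^\ell$ are permuted by $\alpha\mapsto1/\overline\alpha$. It follows that
\begin{equation}\label{eqn:eigen}
|\alpha|^{\pm1}\leq1+|a_\pi(v^\ell)|,
\end{equation}
and the same holds on $\GL_2$. Put
\[
a=a_\pi,\qquad x=|a|^2-1,\qquad b=a^3\overline\omega_\pi.
\]
Then $x$ is the trace of $c_v(\pi)^\ell$ in the eight-dimensional adjoint representation. We have
\begin{equation}\label{eqn:plethysm}
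\tr\wedge^2\Ad=2\re b-3|a|^2+1,\qquad\Ad\otimes\Ad\cong\wedge^3\Ad\oplus\Ad.
\end{equation}
Indeed, naming representations of $\PGL_3(\mathbb{C})$ by their dimensions, we have $\wedge^2\mathbf8=\mathbf8+\mathbf{10}+\overline{\mathbf{10}}$, where $\mathbf{10}$ has trace $b-2|a|^2+1$. Also $\Sym^2\mathbf8=\mathbf1+\mathbf8+\mathbf{27}$ and $\wedge^3\mathbf8=\mathbf1+\mathbf8+\mathbf{10}+\overline{\mathbf{10}}+\mathbf{27}$.

\subsection{Ramification and conductor}

Gan \cite{Gan} constructed a weak adjoint lift, using twisted endoscopy for triality, when $\pi$ has a discrete series component. The local hypothesis is removed in \cite{Triality}. A weak lift may disagree with $\Ad\,c_v(\pi)$ on an unspecified finite set, whereas we need a bound for that set. We therefore go through the comparison of trace formulas with a fixed set of places. The setting and the use of pseudo-coefficients are Gan's. The positivity argument is modeled on \cite[\S3.5]{Arthur2}.

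\begin{proposition}\label{prop:adjoint}
Let $\pi\in\fF_3$. There are an isobaric representation $\Ad(\pi)$ of $\GL_8(\A_F)$ with unitary cuspidal constituents and a finite set $S$ of finite places such that $\pi_v$ and $\Ad(\pi)_v$ are unramified and $c_v(\Ad(\pi))=\Ad\,c_v(\pi)$ for all finite $v\notin S$. Moreover,
\[
\log C(\Ad(\pi))+\sum_{v\in S}\log q_v\ll\log C(\pi).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: Unitarity.} Suppose that $\boxplus_j\tau_j|\cdot|^{t_j}$, with $\tau_j\in\fF_{n_j}$ and $t_j\in\mathbb{R}$, has Satake parameter $\Ad\,c_v(\pi)$ for almost all $v$. Since $L(s,\pi\times\wt\pi)$ has a simple pole, $|a_\pi(v)|\leq2$ for infinitely many $v$. At these places, \eqref{eqn:eigen} shows that $q_v^{\pm n_jt_j}$ is bounded. Hence every $t_j$ is zero. If some $\tau_j$ is a character $\mu$, then $L(s,\pi\times(\wt\pi\otimes\overline\mu))/L(s,\overline\mu)$ has a pole at $s=1$. In that case, $\mu\neq1$ and $\pi\otimes\mu=\pi$.

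If $\pi$ has such a self-twist, then $\pi=I_K^F(\vartheta)$ for a cyclic cubic extension with group $\langle g\rangle$ \cite{AC}. We then take
\[
\Ad(\pi)=\mu\boxplus\mu^2\boxplus I_K^F(\vartheta/\vartheta^g)\boxplus I_K^F(\vartheta^g/\vartheta)
\]
and let $S$ be the set of ramified places of $\pi$. In Steps 2--5, we assume that $\pi$ has no nontrivial self-twist.

\emph{Step 2: The trace formula.} Let $G$ be the split group $\mathrm{PGSO}_8$, let $\theta$ be a pinned automorphism of order $3$, and put $\wt G=G\theta$. The elliptic endoscopic groups of $\wt G$ are the split groups $G_2$, $\SO_4$, and $\SL_3$ (see \cite{Gan}). Their duals are the centralizers in $\widehat G=\mathrm{Spin}_8(\mathbb{C})$ of elements $z\theta$. Here $z$ lies in the maximal torus of $\widehat G^\theta=G_2(\mathbb{C})$, the short simple root is trivial on $z$, and the long simple root takes the value $1$, $-1$, or $e^{2\pi i/3}$, respectively. The standard representation of $\widehat G$ restricts to $\mathbf1+\mathbf7$ on $G_2(\mathbb{C})\supset\SO_4(\mathbb{C})$, and to $\Ad$ on $\PGL_3(\mathbb{C})$.

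Let $V$ consist of the archimedean places, the places at which $\pi$ or $F/\mathbb{Q}$ ramifies, and the places whose residual characteristic is below a suitable absolute constant. For $v\notin V$, let $c_v$ be the image of $c_v(\pi)$ in $\widehat G$. A subscript $c$ denotes the part of a discrete trace formula whose Satake parameters outside $V$ map to $(c_v)$ and whose infinitesimal character maps to the image of that of $\pi_\infty$. For $f$ in the Hecke space of $\wt G(F_V)$, the stabilization \cite[X.8.1]{MW} gives
\begin{equation}\label{eqn:STF}
I^{\wt G}_c(f)=\sum_{H\in\{G_2,\SO_4,\SL_3\}}\iota_HS^H_c(f^H),\qquad\iota_H>0.
\end{equation}
Here $f^H$ is the transfer of $f$, and $S^H_c$ is stable. By \cite{Arthur1}, $S_c^H$ differs from the trace on the cuspidal spectrum of $H$ by terms coming from proper Levi subgroups and iterated proper endoscopic groups. The latter are $\PGL_3$, $\SO_4$, and tori that split over quadratic or cyclic cubic extensions.

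None of these groups contributes to the $c$-part. Indeed, the image in $\GL_8$ of the Satake parameters of any of their automorphic representations belongs to an isobaric representation having a character as a constituent. For the Levi subgroups and $\PGL_3$, this follows from \cite{GJ}. For the tori, it follows from automorphic induction. For $\SO_4$, a cuspidal representation comes from a pair $\nu_1,\nu_2\in\fF_2$ by \cite[Theorem 4.13]{HS}, and the image is $1\boxplus\Ad(\nu_1)\boxplus(\nu_1\boxtimes\wt\nu_2)$. Step 1 excludes all of these possibilities.

Thus $S_c^{\SO_4}=0$, while $S_c^{G_2}$ and $S_c^{\SL_3}$ are traces on spaces of cusp forms. The second is nonzero, as one sees by restricting to $\SL_3(\A_F)$ a form in $\pi$ that is spherical outside $V$ and whose Whittaker function is nonzero at the identity. Every cuspidal representation of $\SL_3$ occurs in the restriction of one of $\GL_3$ \cite{HS}, and a stable distribution is invariant under $\GL_3(F_V)$. Therefore
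\[
S_c^{\SL_3}=\sum_\varpi n_\varpi\tr(\varpi|_{\SL_3(F_V)}),\qquad n_\varpi>0,
\]
where $\varpi$ runs over a nonempty set of irreducible generic unitary representations of $\GL_3(F_V)$. All sums here are finite at any given level.

\emph{Step 3: Local transfer.} The three elements $z$ are central in the dual of the $\theta$-stable Levi subgroup $M$ of type $A_1^3$. Hence $G_2$ and $\SL_3$ share a Levi subgroup $M'\cong\GL_2$, the principal endoscopic group of $M\theta$. Since all of the data are split, each transfer factor is constant on the matching pairs from the split torus. We normalize this constant to be $1$, which is compatible with the product formula and with the unramified normalization. For $v\in V$, we have the following.
\begin{enumerate}[(a)]
\item The constant terms of $f_v^{G_2}$ and $f_v^{\SL_3}$ along $M'$ have the same orbital integrals.
\item Every Hecke function on $G_2(F_v)$ is the transfer of some $f_v$.
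\item If $v$ is finite and $h$ is a cuspidal function on $\SL_3(F_v)$, then some $f_v$ transfers to $h$ on $\SL_3$ and to $0$ on $G_2$.
\end{enumerate}
Part (a) holds because both constant terms are transfers of the constant term of $f_v$ along $M\theta$. Parts (b) and (c) follow from the description of the image of transfer \cite[I.4.11--12, IV.3.5]{MW}. The spaces of orbital integrals are filtered, with graded pieces the Weyl-invariant cuspidal functions on Levi subspaces. On each Levi subspace, transfer identifies the cuspidal functions with the direct sum, over the elliptic endoscopic data, of the stable cuspidal functions invariant under automorphisms of the datum. Our three data have no outer automorphisms, since the centralizer of $z\theta$ is connected and $1-\theta$ is bijective on the center of $\widehat G$. This gives (c). The Levi subspaces of $\wt G$ correspond to the Levi subgroups of $G_2$, with the same Weyl groups. Hence $f_v\mapsto f_v^{G_2}$ is surjective on graded pieces, which gives (b).

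\emph{Step 4: There is no cancellation.} Suppose that $I_c^{\wt G}=0$. Choose $\varpi^0$ in the sum above so that the set $V_1$ of places where it is a discrete series is maximal. These places are finite, and $V_1$ may be empty. For $v\in V_1$, choose $f_v$ as in (c), with $h$ the sum of the pseudo-coefficients of the constituents of $\varpi_v^0|_{\SL_3}$.

A generic unitary representation of $\GL_3(F_v)$ is a discrete series or is fully induced from $\GL_2\times\GL_1$. Thus the places of $V_1$ contribute a nonnegative factor to each term of $S_c^{\SL_3}$. This factor is positive for $\varpi^0$, and it vanishes unless $\varpi$ is a discrete series throughout $V_1$. By maximality, each surviving $\varpi$ restricts on $\SL_3(F_{V-V_1})$ to a representation induced from some representation $\varpi'$ of $M'$. By (a), its trace on $f^{\SL_3}$ is the trace of $\mathrm{Ind}_{M'}^{G_2}\varpi'$ on $f^{G_2}$.

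The right side of \eqref{eqn:STF} is therefore $\Theta(f_{V-V_1}^{G_2})$, where $\Theta$ is a nonempty positive combination of these induced characters, plus $\iota_{G_2}S_c^{G_2}$ if $V_1$ is empty. The distribution $\Theta$ is stable, so (b) shows that it vanishes identically. This contradicts the linear independence of characters.

\emph{Step 5: Passage to $\GL_8$.} Since $I_c^{\wt G}\neq0$, there is a nonzero automorphic form $\varphi$ on $G(\A_F)$ that is spherical outside $V$, with Hecke eigenvalues given by $(c_v)$. Regard $\varphi$ as a form on $\mathrm{GSO}_8$, and consider the similitude of a point at which it is nonzero. Its ideal class contains an integral ideal $\mathfrak a$ of norm at most $D_F^{1/2}$. Let $S$ consist of the finite places of $V$ and the divisors of $\mathfrak a$. The similitude is surjective on $F$-points, local points, and local integral points. Hence a right translate of $\varphi$ by an element supported on $S$ and the archimedean places has nonzero restriction to $\SO_8(\A_F)$.

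We obtain an automorphic representation of $\SO_8(\A_F)$ with Satake parameter $\Ad\,c_v(\pi)$ at every finite $v\notin S$. Cai, Friedberg, and Kaplan transfer each cuspidal representation of a split special orthogonal group to the general linear group, compatibly at all finite places outside any nonempty finite set containing the ramified ones \cite[Theorem 0.1 and \S2]{CFK}. Applying this to the cuspidal support and passing to an isobaric sum gives $\Ad(\pi)$. Its constituents are unitary by Step 1, and $\sum_{v\in S}\log q_v\ll\log C(\pi)$.

\emph{Step 6: The conductor.} Write the functional equation of a partial $L$-function as $L^S(s)=\gamma(s)\wt L^S(1-s)$. If its analytic conductor is $C$, then Stirling's formula gives
\[
\int_0^1\log|\gamma(-1+it)|\,dt=\tfrac32\log C+O\Big([F:\mathbb{Q}]+\sum_{v\in S}\log q_v\Big).
\]
The integration absorbs the logarithmic singularities at the poles of the local factors. Applying this to the identity $\zeta_F^S(s)L^S(s,\Ad(\pi))=L^S(s,\pi\times\wt\pi)$ bounds $C(\Ad(\pi))$.
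\end{proof}

\subsection{Three types of representations}

By strong multiplicity one, $\Ad(\pi)$ is unique, self-dual, and compatible with base change. Its possible decompositions are studied in \cite{Gan}. We need the following version.

\begin{lemma}\label{lem:types}
Every $\pi\in\fF_3$ has at least one of the following types.
\begin{enumerate}
\item[(M)] $\pi_K$ is a sum of characters for a tower with $[K:F]\ll1$ and $\log D_K\ll\log C(\pi)$.
\item[(S)] $\pi\sim\Ad(\nu)$ with $\nu$ non-solvable, so that $\Ad(\pi)=\Ad(\nu)\boxplus A^4(\nu)$.
\item[(G)] $\Ad(\pi)$ is cuspidal.
\end{enumerate}
For types \textup{(S)} and \textup{(G)}, the function $L^S(s,\Ad(\pi);\wedge^2)$ has no pole with $\re s>0$.
\end{lemma}

\begin{proof}
Put $\Pi=\Ad(\pi)$. If $\Pi$ contains a character, then $\pi$ has a cubic self-twist and has type (M).

Suppose that $\Pi$ contains $\nu\in\fF_2$. Then $L(s,(\pi\boxtimes\wt\nu)\times\wt\pi)$ has a pole at $s=1$, so $\pi$ is a constituent of $\pi\boxtimes\wt\nu$. If $\nu$ were non-dihedral, then (L2) would give $\pi\sim\Ad(\nu)$. By (L1), the constituents of $\pi\boxtimes\wt\nu$ would then have even degree. Hence $\nu$ is dihedral, $\Pi$ contains a character over a quadratic extension, and $\pi$ has type (M).

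Suppose that $\Pi=\tau_1\boxplus\tau_2$ with $\tau_j\in\fF_4$. By the second identity in \eqref{eqn:plethysm}, one of $L(s,\wedge^2\tau_1\times\tau_2)$ and $L(s,\tau_1\times\wedge^2\tau_2)$ has a pole at $s=1$. We may assume that $\wedge^2\tau_1=\wt\tau_2\boxplus\tau_3$, with $\tau_3$ isobaric of degree $2$. Put $\chi=\omega_{\tau_1}\overline\omega_{\tau_3}$. On $\GL_4(\mathbb{C})$, the representation $\wedge^2\circ\wedge^2$ is the adjoint representation twisted by the determinant. Therefore
\[
\frac{L^S(s,\tau_1\times(\wt\tau_1\otimes\chi))}{L^S(s,\chi)}=\zeta_F^S(s)L^S(s,\wt\tau_2;\wedge^2\otimes\overline\omega_{\tau_3})L^S(s,\wt\tau_2\times(\tau_3\otimes\overline\omega_{\tau_3}))
\]
for a sufficiently large $S$. The right side has a pole at $s=1$, so $\chi$ is a nontrivial self-twist of $\tau_1$. Hence $\tau_1$ splits over a quadratic extension, and the preceding case gives type (M).

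Suppose that $\Pi=\tau_1\boxplus\tau_2$ with $\tau_1\in\fF_3$ and $\tau_2\in\fF_5$. By (L3), $\tau_1=\Ad(\nu)\otimes\eta$ with $\eta=\omega_{\tau_1}$ real. Let $E$ be the field defined by $\eta$. Over $E$, the Rankin--Selberg $L$-function of $\pi\boxtimes\nu$ with its dual has a multiple pole at $s=1$. Thus $\pi_E\sim\Ad(\nu_E)$ by (L2). If $\nu$ is non-solvable, then Lemma \ref{lem:BC} gives type (S). Otherwise, $\Pi_E$ has a constituent of degree at most $2$, and we have type (M).

For the last assertion, the only possible pole is at $s=1$. In type (S), there is none by Theorem \ref{thm:squares}. In type (G), average over prime powers with the weights $\delta(\log q_v)q_v^{-\ell(1+\delta)}$, and let $\delta\to0$. The averages of $|a|^2$ and $|a|^4$ tend to $1$ and $2$. If there were a pole, then by \eqref{eqn:plethysm} the average of $\re b$ would tend to $3/2$. This contradicts Cauchy--Schwarz, since $|b|=|a|^3$ and $3/2>\sqrt2$.
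\end{proof}

\section{Preliminaries for the proof of Theorem \ref{thm:main}}\label{sec:prelim}

\subsection{Earlier work}

The proofs of Proposition \ref{prop:list} construct an auxiliary Dirichlet series with nonnegative logarithmic coefficients, in which an exceptional zero would have larger order than the pole. In \cite{Thorner1}, nonnegativity is proved by recognizing the coefficients as squares. We use the same positivity, in a form close to the pretentious viewpoint of Granville and Soundararajan \cite{GS}. An exceptional zero of $L(s,\tau\times\wt\tau')$ forces $a_\tau$ to be close to $-a_{\tau'}$, or to $0$, at most primes in a long range. Such relations can be multiplied together or cubed, even when the resulting expressions belong to no known $L$-function. We then compare them with the moments supplied by the adjoint lift and its exterior square.

\subsection{Averages over primes}

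Put $\cL=100\log Q$. We call an extension $K/F$ \emph{controlled} if $[K:F]\ll1$ and $\log D_K\ll\cL$. We call a representation $\tau$ over such a field controlled if $\log C(\tau)\ll\cL$. The implied constants here never depend on the parameters $\varepsilon$ and $c_0$ introduced below.

Each of our arguments takes place over one controlled field and uses a list of $O(1)$ functions $\Lambda$ as in Lemma \ref{lem:logder}. We use a common set $S$, which contains the relevant sets from Proposition \ref{prop:adjoint}. The list consists of the $L$-functions that occur in the argument, and it is fixed in advance.

Let $\varepsilon>0$ be small. The list has $O(1)$ zeros and poles with $|s-1|\leq1/\cL$. Hence, for some integer $0\leq k\ll1$, it has none with $\varepsilon^{2k+2}/\cL<|s-1|\leq\varepsilon^{2k}/\cL$. Put
\[
\delta=\varepsilon^{2k+1}/\cL,\qquad\DD=\{s:|s-1|\leq\varepsilon\delta\}.
\]
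Every zero or pole with $|s-1|\leq\delta/\varepsilon$ then lies in $\DD$. For functions on prime powers, define
\[
\E f=\delta\sum_{v\notin S}\sum_{\ell\geq1}\frac{f(v^\ell)\log q_v}{q_v^{\ell(1+\delta)}},\qquad\ip fg=\re\E(f\overline g),\qquad\|f\|^2=\ip ff.
\]
Let $n(\Lambda)$ be the number of poles minus the number of zeros of $\Lambda$ in $\DD$. Suppose that $\Lambda$ is a product of members of the list and that $-\Lambda'/\Lambda$ has coefficients $a_\Lambda(v^\ell)\log q_v$, with absolute convergence for $\re s>1$. Then Lemma \ref{lem:logder} gives
\begin{equation}\label{eqn:mean}
\re\E a_\Lambda=n(\Lambda)+O(\varepsilon).
\end{equation}
In particular, Proposition \ref{prop:adjoint} and (L1) show that
\begin{equation}\label{eqn:moments}
\E1+\E|a_\pi|^4+\E|a_\rho|^8\ll1
\end{equation}
for controlled $\pi\in\fF_3$ and $\rho\in\fF_2$. By \eqref{eqn:plethysm}, this gives the absolute convergence needed to apply \eqref{eqn:mean} to $L^S(s,\Ad(\pi);\wedge^2\otimes\chi)$.

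We write $o(1)$ for a quantity bounded by an effective function of $\varepsilon$ that tends to zero with $\varepsilon$. For numbers, $A\doteq B$ means $A=B+o(1)$. For functions, $f\approx g$ means $\E\min(1,|f-g|)=o(1)$.

\begin{lemma}\label{lem:integer}
Let $\tau,\tau'$ be controlled cuspidal representations, and let $\varepsilon$ be small.
\begin{enumerate}[(i)]
\item Up to $o(1)$, we have $\|a_\tau\|^2\in\{0,1\}$ and $\ip{a_\tau}{a_{\tau'}}\in\{-1,0,1\}$.
\item If $\ip{a_\tau}{a_{\tau'}}\doteq1$, then $\tau'=\tau\otimes|\cdot|^{it}$ with $|t|\leq\varepsilon\delta$. If both are self-dual, then $\tau=\tau'$.
\item If $L(s,\tau\times\wt\tau')$ has a zero in $\DD$ and $\|a_\tau\|\doteq1$, then $\ip{a_\tau}{a_{\tau'}}\doteq-1$ and $\|a_\tau+a_{\tau'}\|\doteq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (ii) follow from \eqref{eqn:mean} and Cauchy--Schwarz. In (iii), suppose that there is also a pole in $\DD$. After a shift of at most $\varepsilon\delta$, we find a zero of $L(s,\tau\times\wt\tau)$ with $|s-1|\leq2\varepsilon\delta$. This zero lies in $\DD$, contrary to $\|a_\tau\|\doteq1$. Hence there is no pole, and \eqref{eqn:mean} gives the result.
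\end{proof}

The next lemma lets us work with approximate relations as if they were exact.

\begin{lemma}\label{lem:locus}
Let $X=(X_1,\ldots,X_m)$ be a tuple of functions with $\E|X_j|\ll1$, taking values in a closed semialgebraic set $\Omega\subset\mathbb{C}^m$. Let $P_1,\ldots,P_k,g$ be continuous semialgebraic functions on $\Omega$. Assume that $\Omega$ and these functions are fixed and defined over the real algebraic numbers. Suppose that $P_j(X)\approx0$ for each $j$, and call the common zero set of the $P_j$ the \emph{exact locus}.
\begin{enumerate}[(i)]
\item If $g=0$ on the exact locus, then $g(X)\approx0$.
\item If $f\approx0$ and $\E|f|^{4/3}\ll1$, then $\E|f|\doteq0$.
\item If $g\geq0$ on the exact locus and $\E|\min(g(X),0)|^{4/3}\ll1$, then $\E g(X)\doteq\E|g(X)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set where $|X|>T$ has mass $O(1/T)$. On the compact part $|X|\leq T$ of $\Omega$, the function $g$ in (i) is uniformly small when all of the $P_j$ are small. The dependence is effective by the Tarski--Seidenberg theorem. This proves (i). H\"older's inequality gives (ii). For (iii), apply (i) and (ii) to $\min(g,0)$.
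\end{proof}

We use this lemma without further mention. In each application, the moment condition follows from \eqref{eqn:moments} and H\"older's inequality.

\subsection{Real characters}

Given $B\geq1$ and $0<c_0<1$, consider the following hypothesis.
\begin{enumerate}
\item[(N)] If $\eta$ is a real character of $F$ with $\log C(\eta)\leq B\cL$, then $L(\sigma,\eta)\neq0$ for $\sigma\geq1-c_0/\cL$.
\end{enumerate}
We call an $L$-function \emph{good} if it has no zero with $|s-1|\leq c/\cL$, where $c>0$ is effective and depends only on $c_0$.

\begin{proposition}\label{prop:good}
There is an absolute effective $B$ such that, for every $c_0$, the hypotheses \textup{(N)}, \textup{(H1)}, and \textup{(H2)} imply that $L(s,\pi\times\pi'\times\rho\times\rho')$ is good.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Proposition \ref{prop:good}]
By \cite[Corollary 1.2]{Banks2}, every real zero $\beta<1$ of the $L$-function of a quadratic character $\eta$ satisfies $(1-\beta)\log C(\eta)\geq c(F)$, with $c(F)>0$ effective. The real zeros of $\zeta_F(s)$ are effectively bounded away from $1$ in terms of $F$ \cite{Stark}. Thus (N) holds with $c_0=c_0(F)$, which proves the first assertion.

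For the second, take $\varepsilon$ to be a small absolute constant. Then choose absolute $c_0$ and $c_1$ so small that $\DD$ contains $[1-c_0/\cL,1]$ and $[1-c_1/\log Q,1]$. If (N) holds, then Proposition \ref{prop:good} applies. Suppose that it fails for $\eta$. By \eqref{eqn:mean}, the nonnegative function $1+\eta$ has $\E(1+\eta)\leq O(\varepsilon)$, whether or not $\eta$ is trivial. Thus $1+\eta\approx0$.

Let $\tau$ and $\wt\tau'$ be constituents of $\pi\boxtimes\rho$ and $\pi'\boxtimes\rho'$, and suppose that $L(s,\tau\times\wt\tau')$ has a real zero $\beta\in\DD$. By \eqref{eqn:eigen}, we have $|a_\tau|\ll(1+|a_\pi|)(1+|a_\rho|)$. Hence $\E|a_\tau|^{8/3}\ll1$, and similarly for $\tau'$. It follows that $\E((1+\eta)a_\tau\overline a_{\tau'})\doteq0$. In other words, the product
\[
L(s,\tau\times\wt\tau')L(s,\tau\times(\wt\tau'\otimes\eta))
\]
has as many poles as zeros in $\DD$. It therefore has a pole, so $\tau'=\tau\otimes\eta'|\cdot|^{it}$ with $\eta'\in\{1,\eta\}$ and $|t|\leq\varepsilon\delta$. If both factors have a pole, then they are equal. In all cases, $L(s,\tau\times\wt\tau')$ has just one zero in $\DD$. Its zeros are symmetric about the line $\operatorname{Im}s=t$, so $t=0$. Thus the twist of $L(s,\pi\times\pi'\times\rho\times\rho')$ by $\eta'$ has a pole at $s=1$.
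\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:triple}]
Apply Theorem \ref{thm:main}, with $\pi\otimes|\cdot|^{it}$ in place of $\pi$, to the numerator and the denominator of \eqref{eqn:triple}. If the denominator has a pole, then $\pi'\otimes\omega_\rho=\wt\pi\otimes|\cdot|^{it_0}$ for some $t_0$, and the numerator has a pole at the same point.
\end{proof}

\subsection{The solvable cases}

From now on, we assume (N) with $B$ sufficiently large.

\begin{lemma}\label{lem:solvable}
The following are good for controlled representations over any controlled field $K$.
\begin{enumerate}[(i)]
\item $L(s,\tau)$, where $\tau$ is cuspidal of degree at most $3$.
\item $L(s,\pi\times\pi'\times\rho\times\rho')$, where each of $\rho,\rho'$ is a character or is non-solvable, \textup{(H1)} holds, $\pi$ has type \textup{(M)} or is a sum of three characters, and $\pi'$ is cuspidal or is a sum of three characters.
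\end{enumerate}
\end{lemma}

\begin{proof}
For (i), Proposition \ref{prop:list}(i) and a twist by $|\cdot|^{it}$ reduce us to a real zero $\beta$ of the $L$-function of a real character of $K$. Let $N/F$ be the Galois closure of the associated extension of $K$. Then $N$ is controlled, and $\zeta_N(\beta)=0$ by the Aramata--Brauer theorem. If $(1-\beta)\cL$ is small, then \cite[Lemma 3 and Theorem 3]{Stark} gives a field $F\subset E\subset N$ with $[E:F]\leq2$ and $\zeta_E(\beta)=0$. This contradicts (N).

For (ii), Lemma \ref{lem:BC} lets us assume that $\pi$ is a sum of characters. The $L$-function then factors into functions from Proposition \ref{prop:list}(i)--(iv) and $L$-functions of characters. The latter are covered by part (i).
\end{proof}

If $\rho$ or $\rho'$ is dihedral, tetrahedral, or octahedral, then we split it into characters by Lemma \ref{lem:BC}. This preserves (H1) and makes (H2) vacuous. By Lemma \ref{lem:solvable}, it remains to prove Proposition \ref{prop:good} when $\pi,\pi'$ have type (S) or (G) and each of $\rho,\rho'$ is a character or is non-solvable. We replace $\pi',\rho'$ with their contragredients and study
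\[
L(s)=L(s,(\pi\boxtimes\rho)\times(\wt\pi'\boxtimes\wt\rho')).
\]
The radius of $\DD$ lies between $\varepsilon^{O(1)}/\cL$ and $\varepsilon^2/\cL$. We take $\varepsilon$ small in terms of $c_0$, so that the functions already known to be good have no zero in $\DD$. To prove that another function is good, it then suffices to show that it has no zero in $\DD$. Note that $\E1\doteq1$.

\section{Proof of Theorem \ref{thm:main}: Character twists}\label{sec:nine}

Let $\pi$ have type (S) or (G), and keep the notation $a,x,b$ of Section \ref{sec:adjoint}. Let $y$ be the coefficient function of the constituent of $\Ad(\pi)$ of largest degree. In type (G), we have $y=x$. In type (S), let $r$ be the coefficient function of the constituent of degree $3$. Then $a$ is $r$ times a character, and
\begin{equation}\label{eqn:typeS}
r\geq-1,\qquad y=r^2-r-1,\qquad x=r+y,\qquad b=r^3.
\end{equation}
In both types, $y\geq-5/4$, and $y=-1$ wherever $a=0$. Primed letters refer to $\pi'$.

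\begin{lemma}\label{lem:cubic}
We have $\|a\|\doteq1$, $\E y\doteq0$, $\E|a|^4\leq3+o(1)$, and $\E\re b\geq\frac12-o(1)$. In type \textup{(G)}, if $\|x\|\doteq1$, then $\E\re b\doteq1$. In type \textup{(S)}, we have $\E r\doteq0$, $\ip ry\doteq0$, and $\E r^3\doteq1$.
\end{lemma}

\begin{proof}
Let $N$ be the number of zeros of $L^S(s,\Ad(\pi);\wedge^2)$ in $\DD$. By \eqref{eqn:plethysm}, \eqref{eqn:mean}, and Lemma \ref{lem:types},
\begin{equation}\label{eqn:cubic}
2\E\re b-3\|a\|^2+1\doteq-N.
\end{equation}
If $\|a\|\doteq0$, then $\E|b|\leq\|a\|\|a^2\|\doteq0$, and \eqref{eqn:cubic} gives $N=-1$. Hence $\|a\|\doteq1$ and $\E x\doteq0$. In type (S), we have $\E r\doteq0$ by Lemma \ref{lem:solvable}. Thus $\E y\doteq0$ in both types, and $\E|a|^4\doteq1+\|x\|^2\leq3+o(1)$. Now \eqref{eqn:cubic} reads $\E\re b\doteq1-N/2$.

In type (G), Theorem \ref{thm:squares} gives $N\leq1-\|x\|^2+o(1)$, which proves the assertions. In type (S), write $\Ad(\pi)=\tau_3\boxplus\tau_5$. Then
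\[
L^S(s,\Ad(\pi);\wedge^2)=L^S(s,\tau_3)L^S(s,\tau_3\times\tau_5)L^S(s,\tau_5;\wedge^2).
\]
Up to $o(1)$, these factors have at most $0$, $\|y\|$, and $1-\|y\|^2$ zeros in $\DD$, respectively. Since $\|y\|$ is close to $0$ or $1$, we get $N\leq1$. On the other hand, $\E b=\E r^3\doteq1+\ip ry$ is close to an integer. Hence $N=0$.
\end{proof}

\begin{proposition}\label{prop:nine}
For controlled $\pi,\pi'\in\fF_3$ over any controlled field, $L(s,\pi\times\wt\pi')$ is good.
\end{proposition}

\begin{proof}
Put $\xi=\omega_\pi\overline\omega_{\pi'}$. If $\xi^d$ is a power of $|\cdot|$ for some $1\leq d\leq240$, then a controlled cyclic base change makes $\xi$ itself a power of $|\cdot|$. By Lemmas \ref{lem:BC} and \ref{lem:solvable}, we may assume that this has been done and that $\pi,\pi'$ have type (S) or (G).

Suppose that there is a zero in $\DD$. By Lemmas \ref{lem:integer} and \ref{lem:cubic}, we have $a'\approx-a$. Hence
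\begin{equation}\label{eqn:bb}
b+b'\approx b(1-\xi).
\end{equation}
If $\xi=|\cdot|^{it}$ with $|t|\leq\varepsilon\delta$, then $\|1-\xi\|\doteq0$. Thus $\E\re(b+b')\doteq0$, contrary to Lemma \ref{lem:cubic}. Assume from now on that $\xi$ is not of this form.

Let $1\leq|j|\leq15$. Let each of $\tau,\tau'$ be the trivial character or a constituent of $\Ad(\pi)$, so that both are self-dual. We claim that $L(s,\tau\times(\tau'\otimes\xi^j))$ has no zero or pole in $\DD$. Let $n$ be the degree of $\tau$. If there is a pole, then comparison of central characters gives
\begin{equation}\label{eqn:torsion}
\xi^{2jn}=|\cdot|^{it},\qquad|t|\leq2n\varepsilon\delta.
\end{equation}
If there is a zero but no pole, then $\|a_\tau\|\doteq1$ and $\|a_\tau\xi^{\pm j}+a_{\tau'}\|\doteq0$. Hence $\ip{a_\tau\xi^{2j}}{a_\tau}\doteq1$, and Lemma \ref{lem:integer}(ii) again gives \eqref{eqn:torsion}. Since $2|j|n\leq240$, our assumptions on $\xi$ exclude \eqref{eqn:torsion}. This proves the claim.

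By Theorem \ref{thm:squares}, $L^S(s,\Ad(\pi);\wedge^2\otimes\xi^j)$ also has no zero or pole in $\DD$. By \eqref{eqn:plethysm} and \eqref{eqn:mean},
\[
\ip1{\xi^j}\doteq\ip{|a|^2}{\xi^j}\doteq\ip{\re b}{\xi^j}\doteq0,
\]
and the same holds for $\pi'$. The Fej\'er kernel $w=\frac1{16}|1+\xi+\cdots+\xi^{15}|^2$ has constant term $1$ and satisfies $w|1-\xi|^2\leq\frac14$. By Lemma \ref{lem:cubic}, \eqref{eqn:bb}, and Cauchy--Schwarz,
\[
1-o(1)\leq\E\big(w\re(b+b')\big)\leq\big(\E(w|a|^2)\big)^{1/2}\big(\tfrac14\E|a|^4\big)^{1/2}+o(1)\leq\tfrac{\sqrt3}2+o(1).
\]
This is a contradiction.
\end{proof}

This proves Proposition \ref{prop:good} when $\rho$ and $\rho'$ are characters. It also shows that $\ip a{a'}\geq-o(1)$ for all controlled $\pi,\pi'\in\fF_3$, with $\ip a{a'}\doteq0$ if $\pi\not\sim\pi'$. We record two further facts.

\begin{lemma}\label{lem:orth}
Let $\pi$ have type \textup{(S)} or \textup{(G)}, and let $\pi_0$ have type \textup{(S)}, with functions $r_0,y_0$.
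\begin{enumerate}[(i)]
\item We have $\ip y{r_0}\doteq0$. If $\pi\not\sim\pi_0$, then
\[
\E\big(|a|^2(1+r_0)\big)\doteq1,\qquad\|ar_0\|^2\doteq1+\ip y{y_0}.
\]
\item Suppose that $\Ad(\pi)$ and $\Ad(\pi_0)$ have the same constituent of largest degree. At any prime power where $r\neq r_0$, we have $y=0$ and $\{r,r_0\}=\{\frac{1+\sqrt5}2,\frac{1-\sqrt5}2\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $\pi\sim\pi_0$, use Lemma \ref{lem:cubic}. Otherwise, Proposition \ref{prop:nine} gives $\E(|a|^2u_0)\doteq1+\ip y{r_0}$, where $u_0=1+r_0\geq0$. Since the degrees differ, $\ip y{r_0}$ is close to $0$ or $-1$. In the second case, the identity $y_0=u_0^2-3u_0+1$ gives
\[
\ip x{y_0}\doteq\E(|a|^2y_0)\geq\|a\|^2-3\E(|a|^2u_0)\doteq1.
\]
Lemma \ref{lem:integer}(ii) then forces $y=y_0$, so $\ip y{r_0}\doteq0$ by Lemma \ref{lem:cubic}, a contradiction. For the last formula, expand $(1+x)(1+r_0+y_0)$. When $\pi$ has type (S), the term $\ip r{y_0}$ is $o(1)$ by what we have just proved.

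(ii) Let the eigenvalues defining $r$ and $r_0$ be $1,\alpha^{\pm1}$ and $1,\alpha_0^{\pm1}$. Then $\{\alpha^{\pm1},\alpha^{\pm2}\}=\{\alpha_0^{\pm1},\alpha_0^{\pm2}\}$ as multisets. If $\alpha_0\neq\alpha^{\pm1}$, then $\alpha_0=\alpha^{\pm2}$ and $\alpha^4=\alpha^{\pm1}$. The possibility $\alpha^3=1$ gives $\alpha_0=\alpha^{\mp1}$. Hence $\alpha$ is a primitive fifth root of unity.
\end{proof}

\section{Proof of Theorem \ref{thm:main}: Triple products}\label{sec:triple}

For a non-solvable $\rho$, put
\[
\lambda=a_\rho,\qquad R=a_{\Ad(\rho)},\qquad Y=a_{A^4(\rho)},\qquad u=|\lambda|^2=1+R.
\]
Thus $R$ and $Y$ are the functions $r$ and $y$ of $\Ad(\rho)$, which has type (S). By (H1), (L2), and Lemma \ref{lem:orth}, the representation $\pi\boxtimes\rho$ is cuspidal, and
\begin{equation}\label{eqn:norms}
\|a\lambda\|\doteq1,\qquad\|aR\|^2\doteq1+\ip yY.
\end{equation}
The same holds with $\pi'$ in place of $\pi$.

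In this section, either $\rho'$ is a character or $\rho'\sim\rho$. After absorbing a character into $\pi'$, we may assume that $\rho'=1$ or $\rho'=\rho$. Put $h=\lambda$ in the first case and $h=R$ in the second. Suppose that $L(s)$ has a zero in $\DD$.

\begin{lemma}\label{lem:relation}
We have $ah\approx-a'$ and $a'\overline h\approx-a$.
\end{lemma}

\begin{proof}
If $\rho'=1$, apply Lemma \ref{lem:integer}(iii) to the pairs $(\pi\boxtimes\rho,\pi')$ and $(\pi,\pi'\boxtimes\wt\rho)$. They have the same partial $L$-function.

Let $\rho'=\rho$. Then $\ip{a\lambda}{a'\lambda}\doteq-1$ and $(a+a')u\approx0$. By Proposition \ref{prop:nine},
\[
\ip{aR}{a'}\doteq-1-\ip a{a'}\leq-1+o(1).
\]
If $A^4(\rho)$ is not a constituent of $\Ad(\pi)$, then $\|aR\|\leq1+o(1)$ by \eqref{eqn:norms}. Hence $aR\approx-a'$, and then $a'R=a'u-a'\approx-au+aR=-a$. The same argument applies with $\pi$ and $\pi'$ interchanged.

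It remains to exclude the case where $\pi,\pi'$ have type (S) and $y=y'=Y$. In this case, $r-r'=r^2-r'^2$, so $u(r-r')\approx0$. By Lemma \ref{lem:orth}(ii), $r\neq r'$ implies $Y=0$, and hence $u\neq0$. Thus $r\approx r'$, which gives $\ip r{r'}\doteq1$ and $\pi=\pi'\otimes\chi$ for some $\chi$. The coefficient function of $L(s)$ is then
\[
a\overline{a'}+\chi R+\chi rR+\chi YR.
\]
The first three terms belong to good $L$-functions, so the zero belongs to the last. Lemma \ref{lem:integer}(iii) gives $|Y|\approx|R|$. Since $Y=R^2-R-1$, we have $Y\neq0$ on the exact locus. Lemma \ref{lem:orth}(ii) now gives $r\approx R$. Hence $\pi\sim\Ad(\rho)$, contrary to (H1).
\end{proof}

We have $h^2=\psi|h|^2$, where $\psi=\omega_\rho$ in the first case and $\psi=1$ in the second. Put $\chi=\omega_\pi\psi\overline\omega_{\pi'}$, and replace $(\pi',h,\psi)$ with $(\pi'\otimes\chi,h\chi,\psi\chi^2)$. This preserves the relations in Lemma \ref{lem:relation} and arranges that $\omega_{\pi'}=\omega_\pi\psi$. On the exact locus, either $a=a'=0$, or
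\begin{equation}\label{eqn:exact}
|h|=1,\qquad h^2=\psi,\qquad a'=-ah,\qquad b'=-bh.
\end{equation}
By Lemmas \ref{lem:solvable} and \ref{lem:cubic}, we have $\|h\|\doteq1$, and $\ip h\chi\doteq0$ for each controlled character $\chi$. Also,
\begin{equation}\label{eqn:notone}
|h|\approx1\quad\text{is impossible.}
\end{equation}
Indeed, it would give $R\approx0$ or $R^3\approx R$, whereas $\E R\doteq0$ and $\E R^2\doteq\E R^3\doteq1$. We now reach a contradiction in each of four cases.

\subsection{Both representations have type (S)}

By \eqref{eqn:typeS} and \eqref{eqn:exact}, on the exact locus we have $r=r'=0$, or else $h=\pm1$ and $r'=-hr$. Define
\[
\begin{array}{llll}
\kappa=1,&z=\frac12(r-r'),&q(z)=z+z^2-z^3&\text{if }\pi\not\sim\pi',\\[2pt]
\kappa=-1,&z=r=r',&q(z)=\frac14(3z^2-z^3)&\text{if }\pi\sim\pi'.
\end{array}
\]
In both cases, on the exact locus either $z=0$, or $z=r$ and $h=\kappa$. Also $q(z)\leq1$ for $z\geq-1$, since $1-q(z)$ equals $(z+1)(z-1)^2$ or $\frac14(z+1)(z-2)^2$. In the first case, $z^3\approx\frac12(r^3-r'^3)$, so the first three moments of $z$ are $0,\frac12,0$ up to $o(1)$. In the second, they are $0,1,1$. Thus $\E q(z)\doteq\frac12$.

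The function $g=\frac14|h+\kappa|^2-q(z)$ is nonnegative on the exact locus, and $\E g\doteq0$. Hence $g\approx0$. Adding this relation forces $h=-\kappa$ wherever $z=0$. Therefore $|h|\approx1$, contrary to \eqref{eqn:notone}.

\subsection{The types differ}

By symmetry, suppose that $\pi$ has type (G) and that $a'=r'\chi$ for a character $\chi$. Then \eqref{eqn:exact} gives $a^2\approx|a|^2\chi^2\overline\psi$. Hence $\ip a{\overline a\chi^2\overline\psi}\doteq1$, so $\pi\sim\wt\pi$. By (L3), $\Ad(\pi)$ is not cuspidal, a contradiction.

\subsection{Both have type (G), and $\pi\sim\pi'$}

Write $a'=a\chi$. Then $a(h+\chi)\approx0$, so $\ip x{h\overline\chi}\doteq\ip{|a|^2}{h\overline\chi}\doteq-1$. Since $x$ and $h$ have norm at most $1+o(1)$, we get $x\approx-h\overline\chi$. On the exact locus, $|h|=1$ wherever $a\neq0$, and $|h|=|x|=1$ wherever $a=0$. This contradicts \eqref{eqn:notone}.

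\subsection{Both have type (G), and $\pi\not\sim\pi'$}

If $\|x\|\doteq0$ or $\|x'\|\doteq0$, then $|a|\approx1$ or $|a'|\approx1$, and hence $|h|\approx1$. Thus $\|x\|\doteq\|x'\|\doteq1$. By Lemma \ref{lem:cubic} and Proposition \ref{prop:nine},
\[
\E\re(b+b')\doteq2,\qquad\E|a|^4\doteq2,\qquad\|a+a'\|^2\doteq2.
\]
On the exact locus, $|b+b'|=|a|^2|a+a'|$. It follows that
\[
\E\big(|a|^2-|a+a'|\big)^2\leq2+2-2\E\re(b+b')+o(1)\doteq0.
\]
We add the relation $|a|^2\approx|a+a'|$. On the new exact locus, $|a|=|1-h|$ wherever $a\neq0$. Consider
\[
f=|a|^2\re\big(1+\tfrac65\psi+\tfrac25\psi^2\big)-\re\big(\overline aa'(\tfrac85+\tfrac45\psi)\big).
\]
Proposition \ref{prop:nine} gives $\E f\geq1-o(1)$. But on the exact locus, either $f=0$, or \eqref{eqn:exact} gives
\[
f=\tfrac15|a|^2|1+h+h^2+h^3+h^4|^2=\tfrac15|1-h^5|^2\leq\tfrac45.
\]
Hence $\E f\leq\frac45+o(1)$, a contradiction.

\section{Proof of Theorem \ref{thm:main}: The remaining case}\label{sec:quadruple}

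Finally, let $\rho,\rho'$ be non-solvable with $\rho\not\sim\rho'$. By (H2), $\Ad(\pi)\neq\Ad(\pi')$. Define $\lambda',R',Y',u'$ from $\rho'$ as in Section \ref{sec:triple}. Then \eqref{eqn:norms} holds for all four pairings of $\pi,\pi'$ with $\rho,\rho'$. Since $\Ad(\rho)\not\sim\Ad(\rho')$ by \cite{Ramakrishnan}, Proposition \ref{prop:nine} gives
\[
\E d\doteq2,\qquad\text{where }d=(R-R')^2.
\]

Suppose that $L(s)$ has a zero in $\DD$. The pairs $(\pi\boxtimes\rho,\pi'\boxtimes\rho')$ and $(\pi\boxtimes\wt\rho',\pi'\boxtimes\wt\rho)$ have the same partial $L$-function. Lemma \ref{lem:integer}(iii) therefore gives
\begin{equation}\label{eqn:two}
a\lambda\approx-a'\lambda',\qquad a\overline{\lambda'}\approx-a'\overline\lambda.
\end{equation}
Hence $au\approx-a'\lambda'\overline\lambda\approx au'$, and similarly $a'u\approx a'u'$. On the exact locus,
\begin{equation}\label{eqn:support}
d\neq0\quad\Longrightarrow\quad a=a'=0\quad\Longrightarrow\quad y=y'=-1.
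\end{equation}
We first exclude some coincidences, and then show that $y+y'$ has too small a norm to satisfy \eqref{eqn:support}.

\begin{lemma}\label{lem:distinct}
We have $\|y+y'\|^2\leq2+o(1)$ and $A^4(\rho)\neq A^4(\rho')$.
\end{lemma}

\begin{proof}
For the first assertion, it suffices by Lemma \ref{lem:integer} to show that $\Ad(\pi)$ and $\Ad(\pi')$ have different constituents of largest degree. Suppose not. By (H2), $\pi$ and $\pi'$ have type (S), and $\pi\not\sim\pi'$. By Lemma \ref{lem:orth}(ii), the function $\frac15(r-r')^2$ takes only the values $0$ and $1$. Its mean is $\frac25+o(1)$.

Where $r\neq r'$, the numbers $|a|$ and $|a'|$ are distinct and nonzero. On the exact locus, \eqref{eqn:two} then gives $u=u'=0$, so $1-R+Y=3$. Hence, by Lemma \ref{lem:cubic},
\[
\tfrac25\leq\tfrac19\|1-R+Y\|^2+o(1)\leq\tfrac13+o(1),
\]
a contradiction.

Similarly, if $A^4(\rho)=A^4(\rho')$, then $d/5$ takes only the values $0$ and $1$. By \eqref{eqn:support} and the first assertion,
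\[
\tfrac25\leq\tfrac19\|1-y-y'\|^2+o(1)\leq\tfrac13+o(1),
\]
which is again impossible.
\end{proof}

\begin{lemma}\label{lem:positive}
We have $\ip{y+y'}{Y+Y'}\geq-o(1)$.
\end{lemma}

\begin{proof}
By symmetry, it suffices to exclude $\ip yY\doteq-1$. If this holds, then $\|Y\|\doteq1$ and $\|y+Y\|\doteq0$. Also $aR\approx0$ by \eqref{eqn:norms}, so $aR'\approx0$ by \eqref{eqn:support}. In both types, $|a|^2\leq2y+3$. Since $Y\geq-5/4$, this gives $|a|^2\leq6+2|y+Y|$. Therefore
\[
\|aR'\|^2\leq\E\big(\min(|a|^2,6)R'^2\big)+2\|y+Y\|\|R'^2\|\doteq0.
\]
By \eqref{eqn:norms}, $\ip y{Y'}\doteq-1$, and hence $\ip Y{Y'}\doteq1$. This gives $A^4(\rho)=A^4(\rho')$, contrary to Lemma \ref{lem:distinct}.
\end{proof}

Put $e=y+y'$ and $W=Y+Y'$. By Lemmas \ref{lem:cubic}, \ref{lem:orth}, and \ref{lem:distinct},
\begin{equation}\label{eqn:final}
\|e\|^2\leq2+o(1),\qquad\|W\|^2\leq2+o(1),\qquad\|RR'\|^2\leq1+o(1),\qquad\ip e{2+R+R'}\doteq0.
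\end{equation}
We have the identity $d=2+R+R'+W-2RR'$, and $(e+2)d\approx0$ by \eqref{eqn:support}. Without the Ramanujan conjecture, we have no moment of $(e+2)d$ beyond the first, so we must truncate before averaging.

Let $T$ be a large absolute constant, and let $\phi$ be the indicator function of $\max(|R|,|R'|)\leq T$. Define
\[
g=2\phi RR'+(1-\phi)W=W-\phi d+\phi(2+R+R').
\]
The first expression and \eqref{eqn:final} give $\|g\|^2\leq6+o(1)$. Hence
\begin{equation}\label{eqn:upper}
\ip eg\leq\sqrt{12}+o(1).
\end{equation}
On the other hand, $\E(R^4+R'^4)\ll1$ gives
\[
\E((1-\phi)d)\ll T^{-2},\qquad\|(1-\phi)(2+R+R')\|\ll T^{-1}.
\]
Since $\phi d$ is bounded, $\E((e+2)\phi d)\doteq0$. Thus $-\ip e{\phi d}=4+O(T^{-2})+o(1)$. The second expression for $g$, Lemma \ref{lem:positive}, and \eqref{eqn:final} now yield
\[
\ip eg\geq4-O(T^{-1})-o(1).
\]
For $T$ large and $\varepsilon$ small, this contradicts \eqref{eqn:upper}, since $\sqrt{12}<4$. This completes the proof of Proposition \ref{prop:good}, and with it the proofs of Theorems \ref{thm:main} and \ref{thm:triple}. \qed

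\begin{thebibliography}{99}

\bibitem{Arthur1} J. Arthur, \emph{A stable trace formula. III. Proof of the main theorems}, Ann. of Math. (2) 158 (2003).

\bibitem{Arthur2} J. Arthur, \emph{The endoscopic classification of representations: orthogonal and symplectic groups}, Amer. Math. Soc. Colloq. Publ. 61, 2013.

\bibitem{AC} J. Arthur and L. Clozel, \emph{Simple algebras, base change, and the advanced theory of the trace formula}, Ann. of Math. Stud. 120, 1989.

\bibitem{Banks1} W. D. Banks, \emph{Twisted symmetric-square $L$-functions and the nonexistence of Siegel zeros on $\GL(3)$}, Duke Math. J. 87 (1997).

\bibitem{Banks2} W. D. Banks, \emph{Landau--Siegel zeros over a base field and effective Brauer--Siegel}, arXiv:2610.31402.

\bibitem{Belt} D. Belt, \emph{On the holomorphy of exterior-square $L$-functions}, arXiv:1108.2200.

\bibitem{Brumley} F. Brumley, \emph{Effective multiplicity one on $\GL_N$ and narrow zero-free regions for Rankin--Selberg $L$-functions}, Amer. J. Math. 128 (2006).

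\bibitem{CFK} Y. Cai, S. Friedberg, and E. Kaplan, \emph{Doubling constructions: global functoriality for non-generic cuspidal representations}, arXiv:1802.02637.

\bibitem{Gan} W. T. Gan, \emph{Triality and adjoint lifting for $\GL(3)$}, arXiv:2512.08307.

\bibitem{GJ} S. Gelbart and H. Jacquet, \emph{A relation between automorphic representations of $\GL(2)$ and $\GL(3)$}, Ann. Sci. \'Ecole Norm. Sup. (4) 11 (1978).

\bibitem{GL} S. Gelbart and E. Lapid, \emph{Lower bounds for $L$-functions at the edge of the critical strip}, Amer. J. Math. 128 (2006).

\bibitem{GS} A. Granville and K. Soundararajan, \emph{Large character sums: pretentious characters and the P\'olya--Vinogradov theorem}, J. Amer. Math. Soc. 20 (2007).

\bibitem{HD} C. Halleck-Dub\'e, \emph{The weighted fundamental lemma for non-split groups}, arXiv:2611.26750.

\bibitem{HT} G. Harcos and J. Thorner, \emph{A new zero-free region for Rankin--Selberg $L$-functions}, arXiv:2303.16889.

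\bibitem{HS} K. Hiraga and H. Saito, \emph{On $L$-packets for inner forms of $\SL_n$}, Mem. Amer. Math. Soc. 215 (2012).

\bibitem{HR} J. Hoffstein and D. Ramakrishnan, \emph{Siegel zeros and cusp forms}, Int. Math. Res. Not. (1995).

\bibitem{JPSS} H. Jacquet, I. Piatetski-Shapiro, and J. Shalika, \emph{Rankin--Selberg convolutions}, Amer. J. Math. 105 (1983).

\bibitem{Kim} H. Kim, \emph{Functoriality for the exterior square of $\GL_4$ and the symmetric fourth of $\GL_2$}, J. Amer. Math. Soc. 16 (2003).

\bibitem{KS} H. Kim and F. Shahidi, \emph{Functorial products for $\GL_2\times\GL_3$ and the symmetric cube for $\GL_2$}, Ann. of Math. (2) 155 (2002).

\bibitem{KS2} H. Kim and F. Shahidi, \emph{Cuspidality of symmetric powers with applications}, Duke Math. J. 112 (2002).

\bibitem{Luo} W. Luo, \emph{Non-existence of Siegel zeros for cuspidal functorial products on $\GL(2)\times\GL(3)$}, Proc. Amer. Math. Soc. 151 (2023).

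\bibitem{MW} C. M{\oe}glin and J.-L. Waldspurger, \emph{Stabilisation de la formule des traces tordue}, Progr. Math. 316--317, 2016.

\bibitem{OpenAI} OpenAI, \emph{Uniform exclusion of Landau--Siegel zeros}, preprint, 2026.

\bibitem{Ramakrishnan} D. Ramakrishnan, \emph{Modularity of the Rankin--Selberg $L$-series, and multiplicity one for $\SL(2)$}, Ann. of Math. (2) 152 (2000).

\bibitem{Ramakrishnan2} D. Ramakrishnan, \emph{An exercise concerning the selfdual cusp forms on $\GL(3)$}, Indian J. Pure Appl. Math. 45 (2014).

\bibitem{RW1} D. Ramakrishnan and S. Wang, \emph{On the exceptional zeros of Rankin--Selberg $L$-functions}, Compositio Math. 135 (2003).

\bibitem{RW2} D. Ramakrishnan and S. Wang, \emph{A cuspidality criterion for the functorial product on $\GL(2)\times\GL(3)$ with a cohomological application}, Int. Math. Res. Not. (2004).

\bibitem{Shahidi1} F. Shahidi, \emph{On certain $L$-functions}, Amer. J. Math. 103 (1981).

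\bibitem{Shahidi2} F. Shahidi, \emph{A proof of Langlands' conjecture on Plancherel measures; complementary series for $p$-adic groups}, Ann. of Math. (2) 132 (1990).

\bibitem{Shahidi3} F. Shahidi, \emph{On non-vanishing of twisted symmetric and exterior square $L$-functions for $\GL(n)$}, Pacific J. Math. 181 (1997).

\bibitem{She} D. She, \emph{Local Langlands correspondence for the twisted exterior and symmetric square $\epsilon$-factors of $\GL_n$}, Manuscripta Math. 165 (2021).

\bibitem{Stark} H. M. Stark, \emph{Some effective cases of the Brauer--Siegel theorem}, Invent. Math. 23 (1974).

\bibitem{Takeda} S. Takeda, \emph{On a certain metaplectic Eisenstein series and the twisted symmetric square $L$-function}, Math. Z. 281 (2015).

\bibitem{Thorner1} J. Thorner, \emph{Exceptional zeros of $\GL_3\times\GL_3$ Rankin--Selberg $L$-functions}, arXiv:2508.09984.

\bibitem{Thorner2} J. Thorner, \emph{Power sums and Siegel-type zero-free regions for $L$-functions}, arXiv:2608.12257.

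\bibitem{TZ} J. Thorner and S. Zhao, \emph{Landau--Siegel zeros of Rankin--Selberg $L$-functions}, arXiv:2601.04189.

\bibitem{Triality} \emph{Twisted endoscopy and triality}, preprint, arXiv:2612.41383.

\end{thebibliography}

\end{document}
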